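\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\lnd}{{\rm LND}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Frac}{{\rm Frac}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{noname}[theorem]{}

\begin{document}

\title[A locally nilpotent derivation with rigid kernel]{A locally nilpotent derivation of a polynomial ring\\ whose kernel is rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{13A50, 13N15, 14R10, 14R20}
\keywords{locally nilpotent derivation, rigid ring, $\G_a$-action, binary cubic, invariant theory}
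\maketitle

\begin{abstract}
Let $k$ be a field of characteristic zero. For every $n\ge7$ we construct a locally nilpotent derivation of the polynomial ring $k^{[n]}$ whose kernel has no nonzero locally nilpotent derivation. This answers a question of Freudenburg. The kernel is an explicit complete intersection built from the covariants of two binary cubics. When $n=7$ and $k$ is algebraically closed, its automorphism group is $(k^*)^2\times\Z/2\Z$.
\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic zero and let $k^{[n]}$ be the polynomial ring in $n\ge2$ variables over $k$. An algebraic action of $\G_a$ on affine $n$-space amounts to a locally nilpotent derivation $D$ of $k^{[n]}$, and its ring of invariants is $\ker D$. A $k$-domain is called {\it rigid\/} when $0$ is its only locally nilpotent derivation. In Section 11.1 of \cite{Freudenburg}, Freudenburg asks whether $\ker D$ can be rigid.

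In the familiar cases it cannot. For $n=2$ and $n=3$ the kernel is a polynomial ring, by the theorems of Rentschler \cite{Rentschler} and Miyanishi \cite{Miyanishi}. A triangular derivation commutes with the last partial derivative, and this prevents its kernel from being rigid. If $D$ has a slice then $k^{[n]}=(\ker D)^{[1]}$, and rigidity is excluded by a theorem of Makar-Limanov (see \cite{Freudenburg}, Chapter 2). To our knowledge, the question has remained open for every $n\ge4$.

Reductive groups do have rigid rings of invariants. Daigle and Freudenburg \cite{DF} proved this for the binary quintic representation of ${\rm SL}_2$. They reduce to homogeneous derivations, pass through a cyclic cover, and obstruct the derivation by two special points on a projective curve. Rigidity then forces every automorphism to respect the grading, which determines the automorphism group. In this paper we obtain analogous results for $\G_a$, and answer the question affirmatively for all $n\ge7$.

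\medskip

Fix $m\ge0$, write $z=(z_1,\dots,z_m)$, and define
\begin{equation}\label{defA}
A=k[z,a_1,b_1,c_1,d_1,a_2,b_2,c_2,d_2]\big/\big(c_1^2+4b_1^3-a_1^2d_1,\ c_2^2+4b_2^3-a_2^2d_2\big).
\end{equation}
Each relation is the classical syzygy among the covariants of a binary cubic. The ring $A$ is a domain ({\it Lemma\,\ref{domain}}). Put
\[
g=z_1\cdots z_m\,d_1d_2-1,\qquad \rho=a_1-a_2b_1,\qquad u=\rho/g,\qquad Q=A[u]\subset A_g .
\]
Thus $Q$ is generated by $z,d_1,d_2,b_1,c_1,u,a_2,b_2,c_2$, with the two defining relations
\begin{equation}\label{defQ}
c_1^2+4b_1^3=d_1(a_2b_1+gu)^2,\qquad c_2^2+4b_2^3=d_2a_2^2 .
\end{equation}

\begin{theorem}\label{main1}
Let $K$ be a field of characteristic zero and let $d_1,d_2\in K$ be non-squares. Then the ring
\[
R=K[a_1,b_1,c_1,a_2,b_2,c_2]\big/\big(c_1^2+4b_1^3-d_1a_1^2,\ c_2^2+4b_2^3-d_2a_2^2\big)
\]
is rigid.
\end{theorem}

Over an algebraic closure of $K$ this ring is not rigid. The proof lifts a homogeneous derivation to a product of two cyclic triple covers and examines the point at infinity of a general orbit on $\PP^1\times\PP^1$. The obstruction comes from the two ramification points on each factor, which are conjugate over $K$.

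\begin{theorem}\label{main2}
The ring $Q$ is rigid.
\end{theorem}

This is deduced from {\it Theorem\,\ref{main1}} by the method of associated graded rings of Kaliman and Makar-Limanov \cite{KML}. The ring $Q$ is an affine modification of $A$ in the sense of \cite{KZ}, and it degenerates to a suspension over $A/gA$.

\begin{theorem}\label{main3}
There is a locally nilpotent derivation $D$ of $k^{[m+7]}$ such that $\ker D\cong Q$.
\end{theorem}

We start from two binary cubics having one coefficient in common, and from a triangular derivation $D_0$ with kernel $A$. We conjugate $D_0$ by an automorphism with poles along $g=0$ and then clear denominators. The automorphism is chosen so that the poles of $a_1$ and $a_2b_1$ cancel to first order, and this produces the extra invariant $u$. Both kernels are computed with the criterion underlying van den Essen's algorithm \cite{Essen}.

\begin{corollary}\label{cor1}
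For every $n\ge7$, some locally nilpotent derivation of $k^{[n]}$ has a rigid kernel. The kernel can be taken to be a finitely generated rational UFD.
\end{corollary}

As in \cite{DF}, rigidity gives access to the automorphisms, through the theorem of Arzhantsev and Gaifullin \cite{AG} on the maximal torus.

\begin{theorem}\label{main4}
If $k$ is algebraically closed and $m=0$, then $\Aut_k(Q)\cong(k^*)^2\times\Z/2\Z$.
\end{theorem}

The cases $n=4,5,6$ of the question are not decided here.

\section{Preliminaries}

All rings contain $k$. For an element $f$ of a ring $B$, we write $B_f=B[1/f]$.

\medskip
\paragraph{\bf Locally nilpotent derivations.}
The facts in this paragraph can be found in \cite{Freudenburg}. Let $B$ be an affine $k$-domain, let $\lnd(B)$ be its set of locally nilpotent derivations, and let $\partial\in\lnd(B)$ be nonzero.

For $f\in B\setminus\{0\}$, let $\deg_\partial f$ and $\ell_\partial(f)$ be the degree and the leading coefficient of the polynomial $\exp(t\partial)f\in B[t]$. Then $\deg_\partial$ is additive on products and $\ell_\partial$ is multiplicative. The kernel of $\partial$ is factorially closed in $B$, contains every unit, and has transcendence degree $\dim B-1$. If $f$ divides $\partial f$, then $\partial f=0$. A $\Z^r$-graded affine domain which is not rigid has a nonzero homogeneous locally nilpotent derivation.

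\begin{proposition}[Vasconcelos \cite{Vasconcelos}]\label{vasc}
Let $R\subset P$ be an integral extension of domains of characteristic zero. If a derivation of $P$ restricts to a locally nilpotent derivation of $R$, then it is locally nilpotent on $P$.
\end{proposition}

The last step in the next proof is a familiar argument for suspensions; compare \cite{Gaifullin}.

\begin{proposition}\label{modification}
Let $A$ be an affine $k$-domain and let $g\in A$ be a prime element such that $\bar A=A/gA$ is rigid. For every $\rho\in A\setminus gA$, the ring $Q=A[\rho/g]$ is rigid.
\end{proposition}

\begin{proof}
A nonzero $f\in A_g$ has a unique expression $f=g^if_0$ with $f_0\in A\setminus gA$. Put $v(f)=i$, and call $\bar f_0W^i\in\bar A[W^{\pm1}]$ the initial form of $f$. Let $C$ be the graded ring of $Q$ for the valuation $v$, that is, the span of the initial forms of elements of $Q$.

Write $f\in Q$ as $\sum_{i=0}^rf_i(\rho/g)^i$ with $f_i\in A$ and $r$ minimal. If $r\ge1$, minimality gives $f_r\notin gA$, so the initial form of $f$ is $\bar f_rV^r$, where $V=\bar\rho\,W^{-1}$. Hence
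\[
C_i=\bar A\,W^i\quad\text{and}\quad C_{-i}=\bar A\,V^i\qquad(i\ge0).
\]

Suppose that $\partial\in\lnd(Q)$ is nonzero. Since $A$ is finitely generated, $\partial A\subset g^{-c}A$ for some $c\ge0$. The Leibniz rule gives $v(\partial f)\ge v(f)-c-1$ for all nonzero $f\in Q$. Let $e$ be the minimum of $v(\partial f)-v(f)$. Then $\partial$ induces a nonzero derivation $\bar\partial$ of $C$, homogeneous of degree $e$, and $\bar\partial$ is locally nilpotent because $\partial$ is.

Let $U=W$ if $e\ge0$, and $U=V$ if $e<0$. Then $\bar\partial U\in\bar A\,U^{|e|+1}$, so $\bar\partial U=0$. On $\bar A$ we have $\bar\partial=U^{|e|}\partial'$ for a derivation $\partial'$ of $\bar A$, and therefore $\bar\partial^{\,r}=U^{r|e|}(\partial')^r$ for all $r$. So $\partial'$ is locally nilpotent, and $\partial'=0$ by rigidity. Thus $\bar\partial$ vanishes on $\bar A[U]$, which has the same field of fractions as $C$. This contradicts $\bar\partial\ne0$.
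\end{proof}

\paragraph{\bf The binary cubic.}
For a quadruple $v=(v_0,v_1,v_2,v_3)$, let $\hat v=(v_3,v_2,v_1,v_0)$ and
\begin{gather*}
H(v)=v_0v_2-v_1^2,\qquad J(v)=v_0^2v_3-3v_0v_1v_2+2v_1^3,\\
\Delta(v)=v_0^2v_3^2-6v_0v_1v_2v_3+4v_0v_2^3+4v_1^3v_3-3v_1^2v_2^2 .
\end{gather*}
Then $\Delta(\hat v)=\Delta(v)$, and the classical syzygy reads
\begin{equation}\label{syzygy}
J(v)^2+4H(v)^3=v_0^2\,\Delta(v).
\end{equation}
Define derivations $E$ and $F$ of $k[v]$ by $Ev_i=iv_{i-1}$ and $Fv_i=(3-i)v_{i+1}$, where $Ev_0=Fv_3=0$. Then $E$ annihilates $v_0,H(v),J(v),\Delta(v)$, and $F$ annihilates $v_3,H(\hat v),J(\hat v),\Delta(v)$. We also have
\begin{equation}\label{FH}
F\big(H(v)\big)=v_0v_3-v_1v_2,\qquad F^2\big(H(v)\big)=2H(\hat v).
\end{equation}

\paragraph{\bf Automorphism groups.}
In this paragraph $k$ is algebraically closed. A $\Z^r$-grading of a $k$-domain $B$ defines an action of $(k^*)^r$. Its image $T$ in $\Aut_k(B)$ is called a subtorus. The centralizer of $T$ is the group of automorphisms preserving every homogeneous component.

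\begin{theorem}[\cite{AG}]\label{AG}
If $B$ is a rigid affine $k$-domain, then one subtorus of $\Aut_k(B)$ contains all the others. It is a normal subgroup.
\end{theorem}

\begin{proposition}[\cite{DF}, Section 2]\label{normal}
Let $T$ be the subtorus defined by a grading $B=\bigoplus_{i\in\Z^r}B_i$, and let $S=\{i\mid B_i\ne0\}$. If $T$ is normal in $\Aut_k(B)$, then for each $\alpha\in\Aut_k(B)$ there is an automorphism $\tilde\alpha$ of the monoid $S$ with $\alpha(B_i)=B_{\tilde\alpha(i)}$ for all $i\in S$.
\end{proposition}

\paragraph{\bf Further preliminary results.}

\begin{lemma}\label{domain}
Let $P$ be a domain, and let $p_1\in P[b_1]$ and $p_2\in P[b_2]$ be polynomials of degree $3$. Then $P[b_1,b_2,c_1,c_2]/(c_1^2-p_1,c_2^2-p_2)$ is a domain, and it is free of rank $4$ over $P[b_1,b_2]$.
\end{lemma}

\begin{proof}
Freeness is clear, so the ring embeds in its tensor product with $L=\Frac\,P[b_1,b_2]$. Each of $p_1,p_2,p_1p_2$ has odd degree in $b_1$ or in $b_2$, so none is a square in $L$. The tensor product is therefore a field.
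\end{proof}

\begin{lemma}\label{saturation}
Let $A\subset B$ be affine $k$-domains and let $g$ be a prime element of $A$. Suppose that $\epsilon$ is a $k$-homomorphism from $B$ to a field, that $\epsilon(g)=0$, and that $\epsilon(A)$ has transcendence degree $\dim A-1$. Then $B\cap A_g=A$.
\end{lemma}

\begin{proof}
The map $A/gA\to\epsilon(A)$ is a surjection of affine domains of the same dimension, so it is injective. Hence $gB\cap A=gA$. If $f\in B$ and $g^if\in A$ with $i\ge1$, it follows that $g^{i-1}f\in A$. Induction on $i$ gives $f\in A$.
\end{proof}

\section{Proofs of the main theorems}

\begin{noname}{\bf Proof of {\it Theorem\,\ref{main1}}.}
Give $R$ the $\Z^2$-grading in which $a_i,b_i,c_i$ have degrees $3,2,3$ in the $i$-th coordinate and degree $0$ in the other. Suppose that $R$ is not rigid, and choose a nonzero homogeneous $\partial\in\lnd(R)$. It vanishes on $K$, so it extends linearly to $\bar R=\bar K\otimes_KR$, where $\bar K$ is an algebraic closure of $K$.

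By {\it Lemma\,\ref{domain}}, $\bar R$ is a domain of dimension $4$. The formulas
\[
c_i+\sqrt{d_i}\,a_i=2X_i^3,\qquad c_i-\sqrt{d_i}\,a_i=2Y_i^3,\qquad b_i=-X_iY_i
\]
embed it in $P=\bar K[X_1,Y_1,X_2,Y_2]$, and $P$ is integral over $\bar R$. Let $\zeta$ be a primitive cube root of unity. Let $\sigma_i$ be the automorphism of $P$ which sends $(X_i,Y_i)$ to $(\zeta X_i,\zeta^{-1}Y_i)$ and fixes the other two variables. It is the identity on $\bar R$. So the unique extension of $\partial$ to $\Frac\,P$ commutes with $\sigma_1$ and $\sigma_2$.

We claim that $\partial P\subset P$. Since $\partial(X_i^3)$ and $\partial(Y_i^3)$ lie in $P$, the only possible pole of $\partial X_i$ is along $X_i=0$, and the only possible pole of $\partial Y_i$ is along $Y_i=0$. The relation $Y_i\partial X_i+X_i\partial Y_i=-\partial b_i\in P$ rules out both poles. By {\it Proposition\,\ref{vasc}}, $\partial\in\lnd(P)$. It is homogeneous for the usual bigrading of $P$.

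Since $d_i$ is not a square in $K$, some element of ${\rm Gal}(\bar K/K)$ changes the sign of $\sqrt{d_i}$. It acts on $\bar R$, commutes with $\partial$, and exchanges $X_i^3$ with $Y_i^3$. Therefore
\[
N_i:=\deg_\partial X_i=\deg_\partial Y_i\qquad(i=1,2).
\]
Put $\theta_i=\ell_\partial(Y_i)/\ell_\partial(X_i)$. Then $\sigma_1(\theta_1)=\zeta^{-2}\theta_1\ne\theta_1$, so $\theta_1\notin\bar K(X_2,Y_2)$. That field is algebraically closed in $\Frac\,P$, so
\begin{equation}\label{transc}
\text{$\theta_1$ is transcendental over $\bar K(X_2,Y_2)$,}
\end{equation}
and the same holds with the indices exchanged.

Let $f\in P$ be homogeneous of bidegree $(e_1,e_2)$. The polynomial $\exp(t\partial)f$ has degree at most $e_1N_1+e_2N_2$, and its coefficient in that degree is $\ell_\partial(X_1)^{e_1}\ell_\partial(X_2)^{e_2}f(1,\theta_1,1,\theta_2)$. Thus
\begin{equation}\label{degree}
f(1,\theta_1,1,\theta_2)\ne0\quad\Longrightarrow\quad\deg_\partial f=e_1N_1+e_2N_2 .
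\end{equation}
By \eqref{transc}, the relations between $\theta_1$ and $\theta_2$ over $\bar K$ form a non-maximal prime ideal of $\bar K^{[2]}$, and such an ideal is principal. So, up to a scalar, at most one irreducible homogeneous $f$ satisfies $f(1,\theta_1,1,\theta_2)=0$.

The kernel of $\partial$ in $P$ is graded and factorially closed, so it is generated by irreducible homogeneous elements. It has transcendence degree $3$, so \eqref{degree} applies to at least one of these elements. This gives $e_1N_1+e_2N_2=0$ with $(e_1,e_2)\ne(0,0)$. We may thus assume that $N_2=0$.

Now $\theta_2=Y_2/X_2$, so $\theta_1$ and $\theta_2$ are algebraically independent by \eqref{transc}. Hence \eqref{degree} applies to every nonzero homogeneous $f$. The kernel is larger than $\bar K[X_2,Y_2]$, so it contains such an $f$ with $e_1>0$. Then $N_1=0$ and $\partial=0$, a contradiction. \hfill$\qed$
\end{noname}

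\begin{noname}\label{proof2}{\bf Proof of {\it Theorem\,\ref{main2}}.}
The ring $\Lambda=k[z,d_1,d_2]/(g)$ is the ring of Laurent polynomials in $z_1,\dots,z_m,d_1$, and $d_2=(z_1\cdots z_md_1)^{-1}$ in $\Lambda$. Both $d_1$ and $d_2$ have odd degree in $d_1$, so neither is a square in $K=\Frac\,\Lambda$.

Apply {\it Lemma\,\ref{domain}} with $P=\Lambda[a_1,a_2]$. It shows that $A/gA$ is a domain in which $\rho\ne0$. Since $\Lambda$ is generated by units, a locally nilpotent derivation of $A/gA$ vanishes on $\Lambda$. It therefore extends to a locally nilpotent derivation of the localization $K\otimes_\Lambda A/gA$, and is zero by {\it Theorem\,\ref{main1}}. So $A/gA$ is rigid, and {\it Proposition\,\ref{modification}} applies. \hfill$\qed$
\end{noname}

\subsection*{Preparation for the proof of {\it Theorem\,\ref{main3}}}

\begin{lemma}\label{primes}
We have $\dim A=\dim Q=m+6$. The elements $a_1,a_2$ are prime in $A$, and $g$ is prime in $Q$.
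\end{lemma}

\begin{proof}
The assertions about $A$ follow from {\it Lemma\,\ref{domain}}, and $\dim Q=\dim A$ because $Q_g=A_g$. By \ref{proof2}, the pair $g,\rho$ is a regular sequence in $A$. Hence $Q\cong A[U]/(gU-\rho)$, which gives the presentation \eqref{defQ} and shows that $Q/gQ\cong\big(A/(g,\rho)\big)[U]$. Finally, $A/(g,\rho)$ is a domain by {\it Lemma\,\ref{domain}}, applied with $P=\Lambda[a_2]$ and $p_1=d_1a_2^2b_1^2-4b_1^3$.
\end{proof}

\begin{setup}\label{setup}
Let $B=k[z,x_0,x_1,x_2,x_3,y_0,y_2,y_3]=k^{[m+7]}$. Put $y_1=x_1$, and consider the quadruples $x=(x_0,x_1,x_2,x_3)$ and $y=(y_0,y_1,y_2,y_3)$. By \eqref{syzygy}, there is a homomorphism of $k[z]$-algebras $A\to B$ given by
\[
(a_1,b_1,c_1,d_1)\mapsto\big(x_3,H(\hat x),J(\hat x),\Delta(x)\big),\qquad
(a_2,b_2,c_2,d_2)\mapsto\big(y_0,H(y),J(y),\Delta(y)\big).
\]
Let $D_0$ be the $k[z]$-derivation of $B$ which acts as $y_0F$ on $x$ and as $2x_2E$ on $y$. The two rules agree on $x_1=y_1$. Explicitly,
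\begin{gather*}
D_0y_0=D_0x_3=0,\quad D_0x_2=y_0x_3,\quad D_0x_1=2y_0x_2,\quad D_0x_0=3y_0x_1,\\
D_0y_2=4x_1x_2,\quad D_0y_3=6x_2y_2 .
\end{gather*}
So $D_0$ is triangular, and it annihilates the image of $A$.
\end{setup}

\begin{lemma}\label{kerD0}
The homomorphism $A\to B$ is injective, and its image is $\ker D_0$.
\end{lemma}

\begin{proof}
After inverting $a_1a_2=x_3y_0$, we can solve successively for $x_1,x_0,y_2,y_3$ in terms of $x_2$ and the images of the $a_i,b_i,c_i$. So the image of $A$ has dimension at least $m+6$, and the map is injective. Moreover $B_{a_1a_2}=A_{a_1a_2}[x_2]$ and $D_0x_2=a_1a_2$. Hence $\ker D_0=B\cap A_{a_1a_2}$.

Modulo $a_1=x_3$ we have $b_1=-x_2^2$ and $d_1=4x_0x_2^3-3x_1^2x_2^2$. So $x_2,x_0,y_0,y_2,y_3$ are algebraic over the field generated by $x_1$ and the image of $A$. Modulo $a_2=y_0$ we have $b_2=-x_1^2$ and $d_2=4x_1^3y_3-3x_1^2y_2^2$. So $x_3,x_1,x_2,x_0,y_3$ are algebraic over the field generated by $y_2$ and the image of $A$.

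In both cases the image of $A$ has transcendence degree $m+5$. By {\it Lemma\,\ref{saturation}}, $B\cap A_{a_1}=A=B\cap A_{a_2}$. Therefore $B\cap A_{a_1a_2}=A$.
\end{proof}

We identify $A$ with $\ker D_0$ and construct a second derivation. Write $h=H(x)$ and $j=J(x)$, so that
\begin{equation}\label{x2x3}
x_0x_2=x_1^2+h,\qquad x_0^2x_3=x_1^3+3hx_1+j .
\end{equation}
Define a quadruple $w$ of elements of $B$ by
\[
w_0=y_0,\quad w_1=y_1-hy_0,\quad w_2=y_2-2hy_1+h^2y_0,\quad w_3=y_3-3hy_2+3h^2y_1-h^3y_0 .
\]
It is obtained from $y$ by the substitution $\exp(tE)$ with $t=-h$. Consequently
\[
(a_2,b_2,c_2,d_2)=\big(w_0,H(w),J(w),\Delta(w)\big).
\]
By \eqref{x2x3},
\[
B_{x_0}=k[z,x_0^{\pm1},h,j][w_0,w_1,w_2,w_3],
\]
and the $m+7$ displayed generators are algebraically independent. Let $\delta$ be the locally nilpotent derivation of $B_{x_0}$ which annihilates $z,x_0,h,j$ and acts as $x_0F$ on $w$.

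\begin{lemma}\label{delta}
The derivation $\delta$ maps $B$ into $B$ and annihilates $d_1,d_2$ and $g$. Moreover $\deg_\delta c_1\le9$ and $\deg_\delta c_2\le3$, and with $p=x_0^3w_3$ we have:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
f&a_2&b_2&a_1&b_1&\rho\\ \hline
\deg_\delta f&3&2&9&6&8\\
\ell_\delta(f)&p&x_0^2H(\hat w)&h^3p^3/x_0^2&h^3p^2/x_0^2&h^2p^3/x_0^3
\end{array}
\]
\end{lemma}

\begin{proof}
Each $y_i$ lies in $k[h,w]$, so $\delta y_i\in B$. In particular, $x_1=w_1+hw_0$ gives $\delta x_1=x_0\mu$ with $\mu=2w_2+3hw_1$. From \eqref{x2x3} we get $\delta x_2=2\mu x_1$ and $\delta x_3=3\mu x_2$. Thus $\delta B\subset B$. Since $x_0^2d_1=j^2+4h^3$ and $d_2=\Delta(w)$, we have $\delta d_1=\delta d_2=\delta g=0$.

The elements $w_0,w_1,x_1$ have $\delta$-degrees $3,2,3$ and leading coefficients $p,\ p/x_0,\ hp$. This gives the column for $a_2=w_0$, and \eqref{FH} gives the column for $b_2$. From $a_1=x_3$, $b_1=x_1x_3-x_2^2$ and \eqref{x2x3} we obtain
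\[
x_0^2a_1=x_1^3+3hx_1+j,\qquad x_0^2b_1=hx_1^2+jx_1-h^2,
\]
which gives the next two columns. Since $x_1-hw_0=w_1$, it follows that
\[
x_0^2\rho=x_1^2w_1+3hx_1+j-w_0(jx_1-h^2).
\]
The first term on the right has degree $8$ and leading coefficient $h^2p^3/x_0$, while the others have degree at most $6$. This gives the last column. The bounds for $c_1$ and $c_2$ follow from $c_i^2=a_i^2d_i-4b_i^3$.
\end{proof}

\begin{noname}{\bf Proof of {\it Theorem\,\ref{main3}}.}
Since $\delta g=0$, the map $\phi=\exp(g^{-1}\delta)$ is an automorphism of $B_g$ fixing $z,d_1,d_2$. The derivation $\phi D_0\phi^{-1}$ of $B_g$ is locally nilpotent, with kernel $\phi(A_g)$. Choose $N$ so large that $g^N\phi D_0\phi^{-1}$ maps $B$ into $B$, and let $D$ be its restriction to $B$. Then $D\in\lnd(B)$ and
\[
\ker D=B\cap\phi(A_g).
\]

Let $\sigma$ be the automorphism of $A_g$ which fixes $z,d_1,d_2$ and multiplies $a_1,b_1,c_1,a_2,b_2,c_2$ by $g^9,g^6,g^9,g^3,g^2,g^3$ respectively. It respects the relations in \eqref{defA}, and $\sigma(u)=g^8\rho$. Let $\psi=\phi\circ\sigma:A_g\to B_g$. Then $\psi$ is injective, $\psi(g)=g$, and $\phi(A_g)=\psi(Q)_g$.

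If $f\in B$ and $\deg_\delta f\le r$, then
\[
g^r\phi(f)=\sum_{i=0}^r g^{r-i}\,\frac{\delta^if}{i!}
\]
belongs to $B$. If $\deg_\delta f=r$, it is congruent to $\ell_\delta(f)$ modulo $gB$. So {\it Lemma\,\ref{delta}} shows that $\psi(Q)\subset B$, and that modulo $gB$,
\begin{equation}\label{modg}
\psi(a_2)\equiv\ell_\delta(a_2),\quad\psi(b_2)\equiv\ell_\delta(b_2),\quad\psi(b_1)\equiv\ell_\delta(b_1),\quad\psi(u)\equiv\ell_\delta(\rho).
\end{equation}

Let $\Omega$ be an algebraic closure of $k(z,x_0,h,j,w_1,w_3)$, a field of transcendence degree $m+5$ which contains $d_1$. Define a $k$-homomorphism $\epsilon:B_{x_0}\to\Omega$ as follows. It fixes $z,x_0,h,j,w_1,w_3$, sends $w_2$ to $0$, and sends $w_0$ to a root $\omega$ of
\[
\omega^2w_3^2+4w_1^3w_3=(z_1\cdots z_md_1)^{-1}.
\]
The left side is $\epsilon(d_2)$, so $\epsilon(g)=0$. By \eqref{modg}, the ring $\epsilon(\psi(Q))$ contains
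\[
z_1,\dots,z_m,\quad\frac{j^2+4h^3}{x_0^2},\quad p=x_0^3w_3,\quad x_0^2w_1w_3,\quad\frac{h^3p^2}{x_0^2},\quad\frac{h^2p^3}{x_0^3}.
\]
Its field of fractions contains $(h^3/x_0^2)^2(h^2/x_0^3)^{-3}=x_0^5$. Hence $x_0,h,w_3,w_1,j$ are, in turn, algebraic over that field. So $\epsilon(\psi(Q))$ has transcendence degree $m+5$.

By {\it Lemma\,\ref{primes}}, {\it Lemma\,\ref{saturation}} applies to $\psi(Q)\subset B$ and $g$. It gives
\[
\ker D=B\cap\psi(Q)_g=\psi(Q)\cong Q .
\]
This completes the proof of {\it Theorem\,\ref{main3}}. \hfill$\qed$
\end{noname}

\begin{noname}{\bf Proof of {\it Corollary\,\ref{cor1}}.}
Take $m=n-7$ in {\it Theorems\,\ref{main2}} and {\it\ref{main3}}. The finitely generated ring $\ker D$ is factorially closed in $k^{[n]}$, so it is a UFD. It is rational because $\Frac\,Q=k(z,a_1,b_1,c_1,a_2,b_2,c_2)$. \hfill$\qed$
\end{noname}

\subsection*{Preparation for the proof of {\it Theorem\,\ref{main4}}}

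Assume from now on that $k$ is algebraically closed and $m=0$. The relations \eqref{defQ} are homogeneous for the following $\Z^2$-grading of $Q$:
\[
\begin{array}{cccccccc}
d_1&d_2&a_2&b_2&c_2&b_1&c_1&u\\ \hline
(0,-2)&(0,2)&(3,-1)&(2,0)&(3,0)&(6,-4)&(9,-6)&(9,-5)
\end{array}
\]
Let $T\cong(k^*)^2$ be the corresponding subtorus. Let $\iota$ be the involution of $Q$ which changes the sign of $c_1$ and fixes the other generators.

\begin{lemma}\label{centralizer}
The centralizer of $T$ in $\Aut_k(Q)$ is $T\times\langle\iota\rangle$.
\end{lemma}

\begin{proof}
Let $\alpha$ centralize $T$, so that it preserves the grading. We have $Q_{(0,0)}=k[d_1d_2]$. Each of $d_1,d_2,a_2,b_2,c_2$ is a basis of its homogeneous component over this ring, so $\alpha$ multiplies each of them by a nonzero constant. In particular, $\alpha$ preserves $Q'=k[d_1,d_2,a_2,b_2,c_2]$. We have $Q=Q'[b_1,c_1,u]/(\Phi)$, where
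\[
\Phi=c_1^2+4b_1^3-d_1(a_2b_1+gu)^2 .
\]
Inspecting the components of degrees $(6,-4)$, $(9,-6)$ and $(9,-5)$, we find
\[
\alpha(b_1)=\lambda b_1+q_0,\qquad\alpha(c_1)=\kappa c_1+q_1,\qquad\alpha(u)=\nu u+q_2,
\]
where $q_0\in Q'$ and $q_1,q_2\in Q'+Q'b_1$. The coefficients $\lambda,\kappa,\nu$ are units of $k[d_1d_2]$, hence constants.

These formulas lift $\alpha$ to the polynomial ring $Q'[b_1,c_1,u]$. The lift sends $\Phi$ to a multiple of $\Phi$, which must be $\kappa^2\Phi$. Comparing coefficients of $c_1$ gives $q_1=0$. Comparing coefficients of $u^2$ and of $u$ gives
\[
\alpha(a_2)(\lambda b_1+q_0)+\alpha(g)(\nu u+q_2)=\tau(a_2b_1+gu)
\]
for some $\tau\in k^*$ with $\tau^2\alpha(d_1)=\kappa^2d_1$. The remaining terms give $(\lambda b_1+q_0)^3=\kappa^2b_1^3$, so $q_0=0$. Next, $\nu\alpha(g)=\tau g$, and comparing constant terms gives $\alpha(g)=g$. Finally $gq_2\in k\,a_2b_1$. Since $g$ does not divide $a_2$ in $Q'$, we get $q_2=0$.

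So $\alpha$ multiplies each generator $f$ by a constant $[f]$, and
\begin{gather*}
[c_2]^2=[b_2]^3=[d_2][a_2]^2,\qquad[c_1]^2=[b_1]^3=[d_1][u]^2,\\
[u]=[a_2][b_1],\qquad[d_1][d_2]=1 .
\end{gather*}
Composing $\alpha$ with a unique element of $T$, we arrange that $[a_2]=[b_2]=[c_2]=1$. Then $[d_1]=[d_2]=1$, $[b_1]=[u]=1$ and $[c_1]=\pm1$.
\end{proof}

\begin{noname}{\bf Proof of {\it Theorem\,\ref{main4}}.}
Since $Q$ is rigid, {\it Theorem\,\ref{AG}} provides a normal subtorus containing $T$. It is commutative and divisible, so it equals $T$ by {\it Lemma\,\ref{centralizer}}.

Let $\alpha\in\Aut_k(Q)$ and let $\tilde\alpha$ be as in {\it Proposition\,\ref{normal}}. The monoid $S$ generates $\Z^2$, lies in $\N\times\Z$, and has $\{0\}\times2\Z$ as its group of units. Hence $\tilde\alpha(i,i')=(i,\pm i'+ri)$ for some $r\in\Z$.

It follows that $\alpha$ preserves the ideal $(d_1,d_2)$, which is generated by the components $Q_{(0,i')}$ with $i'\ne0$. So $\tilde\alpha$ permutes the degrees that occur in $Q/(d_1,d_2)$. The only such degree with first coordinate $2$ is $(2,0)$, so $r=0$. Those with first coordinate $3$ are $(3,0)$ and $(3,-1)$, so the sign is $+$.

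Thus $\alpha$ preserves the grading, and $\Aut_k(Q)=T\times\langle\iota\rangle$ by {\it Lemma\,\ref{centralizer}}. \hfill$\qed$
\end{noname}

\section{Remarks on the construction}

The kernel $A$ of the triangular derivation $D_0$ is not rigid. For instance, $a_1^2\,\partial/\partial c_1+2c_1\,\partial/\partial d_1$ defines a locally nilpotent derivation of $A$. Although $A_g=Q_g$, this derivation does not annihilate $g$, and no nonzero multiple of it is a locally nilpotent derivation of $Q$.

The difference between $A$ and $Q$ comes from the inequality $\deg_\delta\rho=8<9$ in {\it Lemma\,\ref{delta}}. We use the second cubic in order to obtain this cancellation, which is why the construction needs seven variables. We do not know whether a rigid kernel exists when $4\le n\le6$.

For $m\ge1$ we have not computed $\Aut_k(Q)$. When $k$ is algebraically closed, its neutral component is a torus, by {\it Theorem\,\ref{main2}} and Perepechko's recent theorem that this holds for every rigid affine variety (\cite{Perepechko}, Theorem 1.2).

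\end{document}
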